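\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{{\bf y}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\Yk}{{\mathcal Y}}
\newcommand{\const}{{\rm const}}
\newcommand{\Dh}{\dim_H}

\begin{document}

\title[Random IFS without transversality estimates]
{Random iterated function systems with overlaps: a proof without
transversality estimates}
\author{Claude}
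\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres, Simon and Solomyak studied the iterated function system
$\{x\mapsto d_i+\lam_iYx\}_{i=1}^m$, in which the maps are selected by an
ergodic process of entropy $h$ and the errors $Y$ are i.i.d. They proved that
if the Lyapunov exponent $\chi$ is negative, then the limit distribution,
conditioned on the errors, is almost surely absolutely continuous when
$h>|\chi|$ and has dimension $h/|\chi|$ when $h\le|\chi|$. We give a short
proof of this theorem. If absolute continuity fails, then Fubini's Theorem shows
that the pieces of the measure do not overlap, and a count of words then shows
that its dimension is at least $h/|\chi|$. Both parts of the theorem follow from
this one implication. The original bound on the density of $Y$ is not needed:
any absolutely continuous distribution is allowed.
\end{abstract}

\maketitle
\thispagestyle{empty}

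\section{Introduction}

Consider finitely many maps $x\mapsto d_i+\lam_ix$ of the real line, composed in
an order prescribed by a stationary ergodic sequence of entropy $h$. When the
Lyapunov exponent $\chi$ is negative, the compositions converge to a random
point. Its distribution $\nu$ has Hausdorff dimension
$$
\Dh(\nu)=\inf\{\Dh(E):\ \nu(\R\setminus E)=0\}
$$
at most $h/|\chi|$, see \cite{NSB,FST}. In the presence of overlaps it is hard to
decide whether this bound is attained, and whether $\nu$ has a density when
$h>|\chi|$. Results on the latter problem can be found in \cite{PS,SSS,KK}.

Peres, Simon and Solomyak \cite{PSS} answered both questions for a random
perturbation of the system, in which the slope at step $n$ is multiplied by an
error $y_n$. The errors are i.i.d., with a density bounded by $C/x$, and the
object of study is the conditional distribution $\nu_\by$ of the limit point
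given $\by=(y_1,y_2,\ldots)$. Their proof rests on a transversality inequality,
which bounds the probability that two given symbolic sequences are projected to
within distance $r$ of each other. This inequality is integrated over pairs of
sequences twice: once to bound the lower derivative of $\nu_\by$, as in
\cite{PS}, and once to bound its energy integrals. Transversality estimates are
also the basis of later work on related random models, such as
\cite{JPS,BP,JJ,BKR}.

Here we prove the theorem of \cite{PSS} with no such estimate, and with no
differentiation of measures or potential theory. Suppose that $\nu_\by$ is not
absolutely continuous. By ergodicity it is then carried by a Lebesgue null set.
Given a typical point, try to undo the first map. The correct inverse branch
sends the point into the null set which carries the next measure,
$\nu_{\sig\by}$. A wrong branch sends it to a point which moves with $y_1$, while
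that null set stays fixed, so the null set is almost surely missed. Thus the
point determines its own symbolic sequence, and counting words gives
$\Dh(\nu_\by)\ge h/|\chi|$. For $h>|\chi|$ this is impossible, which proves
absolute continuity. For $h\le|\chi|$ it is the required lower bound.

Since the argument involves only null sets, it needs no bound on the density of
the errors. As an illustration we take the perturbed version of a problem of
Sinai, which was treated in \cite[Proposition 1.1]{PSS} for bounded densities
supported near $1$.

\begin{prop}\label{prop-ex}
Let $0<a<1$, and let $\xi_1,\xi_2,\ldots$ be i.i.d., equal to $1-a$ or $1+a$
with equal probabilities. Independently of these, let $y_1,y_2,\ldots$ be
i.i.d.\ positive random variables with an absolutely continuous distribution and
$\E[\log y_1]=0$. Denote by $\nu^a_\by$ the conditional distribution of
$1+\sum_{n\ge1}\xi_1y_1\cdots\xi_ny_n$ given $\by$.

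{\bf (a)} If $a<\sqrt3/2$, then $\nu^a_\by$ is absolutely continuous for a.e.\
$\by$.

{\bf (b)} If $a\ge\sqrt3/2$, then $\Dh(\nu^a_\by)=\log 4/|\log(1-a^2)|$ for
a.e.\ $\by$.
\end{prop}

The ingredients of the proof have precedents. Varying one error while the others
are frozen is the idea behind \cite[Lemma 4.1]{PSS}. The fact that a singular
measure is singular to almost all of its translates goes back at least to Wiener
and Young \cite{WY}, and a related use of null sets to get almost sure
injectivity of typical projections appears in \cite{BGS}. That an injective
coding should give dimension $h/|\chi|$ is known from the projection entropy
formula of Feng and Hu \cite{FH} and its extensions \cite{MU,Feng}. We do not use
that formula. We prove the inequality we need directly, by a count of the kind
used by Katok \cite{Katok} for his entropy formula. What appears to be new is
the observation that the theorem of \cite{PSS} follows from a dichotomy between
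absolute continuity and injectivity.

\section{Statement of results}

Fix $d_1,\ldots,d_m\in\R$ and $\lam_1,\ldots,\lam_m>0$. Let $\mu$ be an ergodic
probability measure for the left shift $\sig$ on
$\Sigma=\{1,\ldots,m\}^\Nat$, with entropy $h$. Let $\eta$ be a probability
measure on $(0,\infty)$, and put $\eta_\infty=\eta^\Nat$ on
$\Yk=(0,\infty)^\Nat$. We work on $\Omega=\Sigma\times\Yk$ with the measure
$\Prob=\mu\times\eta_\infty$, and assume that
\begin{equation}\label{contract}
\chi:=\int_\Omega\log(\lam_{i_1}y_1)\,d\Prob(\bi,\by)<0.
\end{equation}
Put $L_0=1$ and $L_n=L_n(\bi,\by)=\lam_{i_1}y_1\cdots\lam_{i_n}y_n$. By the
Birkhoff Ergodic Theorem $n^{-1}\log L_n\to\chi$ almost surely, so the series
\begin{equation}\label{proj}
\Pi(\bi,\by)=\Pi_\by(\bi):=\sum_{n=0}^\infty d_{i_{n+1}}L_n
\end{equation}
converges almost surely. Let $\nu_\by=(\Pi_\by)_*\mu$, and write $\Leb$ for
Lebesgue measure. As in \cite{PSS}, we require one of the following two
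conditions:
\begin{gather}
d_1,\ldots,d_m\ \text{are distinct};\label{cond1}\\
d_1=\cdots=d_m=d\ne0,\ \text{ and }\ \lam_1,\ldots,\lam_m\ \text{are distinct}.
\label{cond2}
\end{gather}

\begin{theorem}\label{main}
Suppose that $\eta\ll\Leb$, that \eqref{contract} holds, and that one of
\eqref{cond1}, \eqref{cond2} holds.

{\bf (a)} If $h>|\chi|$, then
\begin{equation}\label{ac}
\nu_\by\ll\Leb\quad\text{for $\eta_\infty$-a.e.\ }\by.
\end{equation}

{\bf (b)} If $h\le|\chi|$, then $\Dh(\nu_\by)=h/|\chi|$ for
$\eta_\infty$-a.e.\ $\by$.
\end{theorem}

This is \cite[Theorem 2.1]{PSS} without the hypothesis
$d\eta/dx\le C/x$. The value $\chi=-\infty$ is permitted, with $h/|\chi|=0$. It
is dealt with at the end of Section 5, and until then $\chi$ is finite. The proof
also yields the following.

\begin{cor}\label{cor-inj}
In the setting of Theorem~\ref{main}, suppose that $h<|\chi|$. Then for
$\eta_\infty$-a.e.\ $\by$ the map $\Pi_\by$ is one-to-one on a set of full
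$\mu$-measure.
\end{cor}

In Section 3 we deduce Theorem~\ref{main}(a) from a proposition, which is proved
in Section 4 by means of a ``separation lemma.'' Section 5 gives
Theorem~\ref{main}(b). The remaining statements are checked in Section 6, and
Section 7 lists two questions.

\section{Preliminaries and the proof of Theorem~\ref{main}(a)}

{\em Notation.} We write $[\bi,n]$ for the cylinder of length $n$ containing
$\bi$, and $f_{\ell,y}(x)=d_\ell+\lam_\ell yx$. The map
$T(\bi,\by)=(\sig\bi,\sig\by)$ preserves $\Prob$. It is ergodic, being the
product of an ergodic transformation and a mixing one. We restrict attention to
the $T$-invariant set of full measure on which \eqref{proj} converges. There
\begin{equation}\label{iterate}
\Pi(\bi,\by)=f_{i_1,y_1}\circ\cdots\circ f_{i_n,y_n}
\bigl(\Pi(T^n(\bi,\by))\bigr),
\end{equation}
and the composition on the right is an affine map of slope $L_n$.

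It suffices to consider the case \eqref{cond1}. Indeed, under \eqref{cond2},
$$
\Pi(\bi,\by)=d\,\bigl(1+y_1\Pi'(\bi,\sig\by)\bigr),
$$
where $\Pi'$ is the projection for the system with the same slopes and the
distinct digits $d'_i=\lam_i$. That system has the same $h$ and $\chi$, and
$\nu_\by$ is the image of its measure $\nu'_{\sig\by}$ under an invertible affine
map. So we assume \eqref{cond1} from now on.

For $\by\in\Yk$, $0<\eps<|\chi|$ and $C\in\Nat$, let $A_\by(\eps,C)$ be the set
of $\bi\in\Sigma$ such that, for all $n\ge0$,
\begin{equation}\label{typical}
|\log L_n-n\chi|\le\eps n+C\qquad\text{and}\qquad
|\log\mu[\bi,n]+nh|\le\eps n+C.
\end{equation}
Almost surely $n^{-1}\log L_n\to\chi$ and, by the Shannon--McMillan--Breiman
Theorem, $n^{-1}\log\mu[\bi,n]\to-h$. Hence, for each $\eps$ and a.e.\ $\by$, the
sets $A_\by(\eps,C)$ increase to a set of full $\mu$-measure as $C\to\infty$.

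\begin{prop}\label{prop}
If \eqref{ac} fails, then $\Dh(\nu_\by)\ge h/|\chi|$ for $\eta_\infty$-a.e.\
$\by$.
\end{prop}

The proof occupies the next section.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
If $h>|\chi|$ and \eqref{ac} failed, Proposition~\ref{prop} would give a measure
on the line of dimension greater than one.
\end{proof}

\section{Separation lemma and the proof of Proposition~\ref{prop}}

\begin{lemma}\label{lem}
If \eqref{ac} fails, then there is a Borel set $\Omega_0\subset\Omega$ of full
measure such that
$$
(\bi,\by),(\bj,\by)\in\Omega_0,\ \ i_1\ne j_1\quad\Longrightarrow\quad
\Pi_\by(\bi)\ne\Pi_\by(\bj).
$$
\end{lemma}

\begin{proof}
The joint distribution of $(\by,\Pi_\by(\bi))$ is not absolutely continuous with
respect to $\eta_\infty\times\Leb$, since a density $g(\by,x)$ would give
$d\nu_\by=g(\by,x)\,dx$ for a.e.\ $\by$. So it assigns positive mass to some
Borel set $Z\subset\Yk\times\R$ with $(\eta_\infty\times\Leb)(Z)=0$. After
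removing a null set of $\by$'s, we may assume that every section $Z_\by$ is
Lebesgue null. The sets
$$
N_\by:=\bigcup_{n\ge0}\ \bigcup_{\ell_1,\ldots,\ell_n}
f_{\ell_1,y_1}\circ\cdots\circ f_{\ell_n,y_n}(Z_{\sig^n\by})
$$
are again the sections of a Borel set, and each of them is Lebesgue null. By
ergodicity, almost every $(\bi,\by)$ satisfies
$\Pi(T^n(\bi,\by))\in Z_{\sig^n\by}$ for some $n$. Thus, by \eqref{iterate},
\begin{equation}\label{carried}
\Pi_\by(\bi)\in N_\by\quad\text{almost surely.}
\end{equation}

Now apply the $\ell$-th inverse branch to the point $\Pi_\by(\bi)$:
\begin{equation}\label{branch}
f_{\ell,y_1}^{-1}\bigl(\Pi_\by(\bi)\bigr)
=\frac{d_{i_1}-d_\ell}{\lam_\ell}\cdot\frac1{y_1}
+\frac{\lam_{i_1}}{\lam_\ell}\,\Pi_{\sig\by}(\sig\bi).
\end{equation}
For $\ell=i_1$ this is $\Pi_{\sig\by}(\sig\bi)$, which lies in $N_{\sig\by}$
almost surely, by \eqref{carried} and the invariance of $\Prob$. For
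$\ell\ne i_1$, fix $\bi$ and $\sig\by$. By \eqref{cond1}, the right-hand side of
\eqref{branch} is a non-constant affine function of $1/y_1$, so its distribution
under $\eta$ is absolutely continuous. Hence it almost surely misses the null set
$N_{\sig\by}$, which does not depend on $y_1$.

By Fubini's Theorem, the set $\Omega_0$ on which $i_1$ is the {\em only} index
$\ell$ with $f_{\ell,y_1}^{-1}(\Pi_\by(\bi))\in N_{\sig\by}$ has full measure. On
$\Omega_0$ the symbol $i_1$ is determined by $\by$ and $\Pi_\by(\bi)$, as
required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We may assume that $h>0$. Let $0<\eps<\min\{1,|\chi|\}$ be so small that
$$
s:=\frac{h-\eps-\kappa}{|\chi|+\eps}>0,\qquad\text{where}\quad
\kappa:=\log(1+m\eps)+\eps\log(1/\eps).
$$
Since $s\to h/|\chi|$ as $\eps\to0$, it is enough to show that
$\Dh(\nu_\by)\ge s$ for a.e.\ $\by$.

By Lusin's Theorem on the Polish space $\Omega$, there is a compact set
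$G\subset\Omega_0$ with $\Prob(G)>1-\eps$ on which $\Pi$ is continuous. The
function $|\Pi_\by(\bi)-\Pi_\by(\bj)|$ is continuous on the compact set of pairs
$(\bi,\by),(\bj,\by)\in G$ with $i_1\ne j_1$, and it is positive there by
Lemma~\ref{lem}. So for some $\delta>0$,
\begin{equation}\label{gap}
(\bi,\by),(\bj,\by)\in G,\ \ i_1\ne j_1\quad\Longrightarrow\quad
|\Pi_\by(\bi)-\Pi_\by(\bj)|\ge\delta.
\end{equation}

Define the {\em $n$-record} of $(\bi,\by)$ to be the word obtained from
$i_1\ldots i_n$ by replacing $i_{k+1}$ with $0$ whenever $T^k(\bi,\by)\in G$. By
the Ergodic Theorem, non-zero letters almost surely have limiting frequency less
than $\eps$. Thus for a.e.\ $\by$ there is $C\in\Nat$ such that the set
$$
A:=\{\bi\in A_\by(\eps,C):\ \text{each $n$-record has at most $\eps n+C$
non-zero letters}\}
$$
has positive $\mu$-measure. Fix such $\by$ and $C$. Give a word in
$\{0,\ldots,m\}^n$ with $q$ non-zero letters the weight $\eps^q$. The total weight
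is $(1+m\eps)^n$, so the number of $n$-records arising from $A$ is at most
\begin{equation}\label{count}
\eps^{-\eps n-C}(1+m\eps)^n=\eps^{-C}e^{\kappa n}.
\end{equation}

Let $I$ be an interval of length $|I|<r_n:=\delta e^{-C}e^{-(|\chi|+\eps)n}$. We
claim that for $\bi\in A\cap\Pi_\by^{-1}(I)$ the $n$-record determines
$i_1\ldots i_n$. Suppose that $\bi,\bj\in A$ have the same $n$-record and first
differ at a position $k+1\le n$. Their common record must have a $0$ at that
position, so both $T^k(\bi,\by)$ and $T^k(\bj,\by)$ are in $G$. By
\eqref{iterate}, \eqref{gap} and \eqref{typical},
$$
|\Pi_\by(\bi)-\Pi_\by(\bj)|\ge\delta L_k\ge r_k\ge r_n,
$$
so these two points cannot both lie in $I$. This proves the claim.

By \eqref{typical}, a cylinder of length $n$ which meets $A$ has measure at most
$e^Ce^{-(h-\eps)n}$. Together with the claim and \eqref{count}, this gives
$$
\mu\bigl(A\cap\Pi_\by^{-1}(I)\bigr)\le
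\eps^{-C}e^{C}e^{-(h-\eps-\kappa)n}=\const\cdot r_{n+1}^{\,s}.
$$
Choosing $n$ with $r_{n+1}\le|I|<r_n$, we see that the non-zero measure
$\nu':=(\Pi_\by)_*(\mu|_A)\le\nu_\by$ satisfies $\nu'(I)\le\const\cdot|I|^s$ for
all short intervals. Therefore, for any cover of a set of full $\nu_\by$-measure
by short intervals $I_j$, we have $\const\cdot\sum_j|I_j|^s\ge\mu(A)>0$. Hence
$\Dh(\nu_\by)\ge s$.
\end{proof}

\section{Proof of Theorem~\ref{main}(b)}

{\sc Lower bound.} If \eqref{ac} holds, then $\Dh(\nu_\by)=1\ge h/|\chi|$ for
a.e.\ $\by$. If it fails, apply Proposition~\ref{prop}.

\medskip

{\sc Upper bound.} This is a standard covering argument; a similar one is used
for random sets in \cite[Section 6.3]{PSS}. Let $A=A_\by(\eps,C)$. By
\eqref{typical}, at most $e^Ce^{(h+\eps)n}$ cylinders of length $n$ meet $A$. On
each of them the first $n$ terms of \eqref{proj} are constant. For $\bi\in A$,
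the sum of the remaining terms is at most
$$
\max_\ell|d_\ell|\sum_{k\ge n}L_k\le\const\cdot e^{-(|\chi|-\eps)n}
$$
in absolute value. So for every $n$ the closure of $\Pi_\by(A)$ is covered by at
most $e^Ce^{(h+\eps)n}$ closed intervals of length
$\const\cdot e^{-(|\chi|-\eps)n}$, and its dimension is at most
$(h+\eps)/(|\chi|-\eps)$. For a.e.\ $\by$, the union of these closures over
$C\in\Nat$ has full $\nu_\by$-measure. Letting $\eps\to0$ along a sequence, we
obtain $\Dh(\nu_\by)\le h/|\chi|$.

The only information about $L_n$ used here was the bound
$\log L_n\le n(\chi+\eps)+C$. When $\chi=-\infty$, this bound is available with
any negative number in place of $\chi$, and we get $\Dh(\nu_\by)=0$. \qed

\section{Proofs of other results}

\begin{proof}[Proof of Proposition~\ref{prop-ex}]
Apply Theorem~\ref{main} with $d_1=d_2=1$, $\lam_1=1-a$, $\lam_2=1+a$ and
$\mu=(\frac12,\frac12)^\Nat$. Then \eqref{cond2} holds, $h=\log2$ and
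$\chi=\frac12\log(1-a^2)$, so $h>|\chi|$ exactly when $a<\sqrt3/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-inj}]
By Theorem~\ref{main}(b) we have $\Dh(\nu_\by)<1$ for a.e.\ $\by$, so
\eqref{ac} fails. Lemma~\ref{lem}, whose proof does not require $\chi$ to be
finite, provides a set $\Omega_0$. Suppose that $(\bi,\by)$ and $(\bj,\by)$ belong
to the full measure set $\bigcap_{k\ge0}T^{-k}\Omega_0$ and that $\bi,\bj$ first
differ at position $k+1$. Then $\Pi(T^k(\bi,\by))\ne\Pi(T^k(\bj,\by))$, and
\eqref{iterate} gives $\Pi_\by(\bi)\ne\Pi_\by(\bj)$.
\end{proof}

\begin{remark}
The independence of the errors from one another was used only for the ergodicity
of $T$ and in the discussion of \eqref{branch}. So the same proof works when
$\eta_\infty$ is replaced by any shift-invariant probability measure on $\Yk$
whose product with $\mu$ is ergodic, provided that the conditional distribution
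of $y_1$ given $(y_2,y_3,\ldots)$ is almost surely absolutely continuous.
\end{remark}

\section{Open questions}

\noindent{\bf Question 1.} Which singular measures $\eta$ can be allowed in
Theorem~\ref{main}? Some restriction is necessary: part (a) is false for point
masses, because of Erd\H{o}s' singular Bernoulli convolutions \cite{Erdos}.

\medskip

\noindent{\bf Question 2.} When $h=|\chi|$, our argument gives
$\Dh(\nu_\by)=1$ but does not decide whether \eqref{ac} holds. For Bernoulli
measures $\mu$ it fails, by \cite[Proposition 2.2]{PSS}. For which ergodic
measures $\mu$, if any, does it hold?

\end{document}
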